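\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sm}{\mathbb{S}^{m-1}}
\newcommand{\Bm}{\mathbb{B}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Borel-Pompeiu Formulas of Arbitrary Order and Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Ryan found a Borel-Pompeiu formula for the higher spin Laplace operator. We extend it to the conformally invariant higher spin operators of every order, for every irreducible representation and every dimension $m\geq3$. All constants are explicit, and the boundary kernels are obtained without differentiating a fundamental solution. We determine exactly when the formula reproduces the function. In the remaining cases no formula can do so, and ours reproduces all gauge invariant derivatives. As an application, we give a Green type formula on the ball which uses only Dirichlet data, and solve the Dirichlet problem there for all elliptic bosonic operators.
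\end{abstract}

\section{Introduction}
The Borel-Pompeiu formula of Clifford analysis \cite{BDS} recovers a function on a domain in $\Rm$ from its boundary values and its image under the Dirac operator. For monogenic functions it becomes Cauchy's formula. Applied repeatedly, it gives Green type formulas for the Laplacian and for other polynomials in the Dirac operator \cite{Ryan}.

Higher spin theory asks for such formulas when the functions take values in an irreducible representation of the Spin group. Most work concerns the spaces $\Hk$ and $\Mk$ of harmonic and monogenic polynomials homogeneous of degree $k$. The Rarita-Schwinger operator on $\Mk$ is treated in \cite{BSSV,DLRV}. The higher spin Laplace operator on $\Hk$ was introduced in \cite{DER}, and extended to polynomials in several vector variables in \cite{ERR}. Ding and Ryan \cite{DR} proved a Borel-Pompeiu formula for it on $\Hk$; see also \cite{DR2,DR3}. Their kernel is defined for $m\neq4$. Operators of higher order, called bosonic on $\Hk$ and fermionic on $\Mk$, were constructed in \cite{DWR}. Ding \cite{Ding} obtained Borel-Pompeiu formulas for the fermionic operators, and left the bosonic ones open because his method does not apply to them. The Dirichlet problem on the ball was solved in \cite{DNR} for the second order operator on $\Hk$.

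Here we treat all orders and all representations together. Let $\lambda$ be the highest weight, $l_i=\lambda_i+\frac m2-i$, and let $\D_N$ be the conformally invariant operator of order $N$. Our main result, Theorem \ref{BP}, is a Borel-Pompeiu formula for every $\D_N$, valid on Lipschitz domains for functions in $W^{N,1}$. Theorem \ref{range} shows that it recovers $f$ from $\D_Nf$ and boundary data precisely when
\[
m\text{ is odd},\qquad\text{or}\qquad N/2\in\{l_1,l_2,\dots\},\qquad\text{or}\qquad N/2>l_1 .
\]
In all other cases, such as the higher spin Laplace operator in $\mathbb R^4$, there are null solutions with compact support. The formula then recovers every derivative of $f$ that these solutions leave undisturbed. In the setting of \cite{DR}, the four boundary integrals are replaced by two, with the classical single and double layer kernels combined with a reflection. Theorem \ref{ball} extends the Poisson formula of \cite{DNR} to all even orders. We do not consider operators between two different representations of the Pin group.

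Every elliptic operator with constant coefficients has some Green formula, so the point of these results is their explicit form and their exact range. Several ingredients are known. Our kernels are those of Knapp and Stein \cite{KS}, and Proposition \ref{inversion} is their inversion formula, which we prove directly in order to fix the constants. The operators $B(t)$ below are combinations of Stein-Weiss operators of the kind studied by Branson \cite{Br1,Br2}. Recursions between the kernels appear in \cite{DWR} for $\Hk$ and $\Mk$, and in \cite{FO} for differential forms. Our main tool is a Stokes' theorem built from the resolvent of the conformal weight operator. It takes the place of the Almansi-Fischer decomposition used in \cite{DR,Ding}.

Section 2 fixes the notation, and Section 3 contains the Stokes' theorem. In Section 4 we prove a symmetry of the family $B(t)$. This is used in Section 5 to invert and factorize $\D_N$. Conformal invariance is checked in Section 6. The Borel-Pompeiu formula is proved in Section 7, and the ball is treated in Section 8.

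\section{Preliminaries}
Let $m\geq3$ and $n=\lfloor m/2\rfloor$. We regard $\Rm$ as a subspace of the Clifford algebra with relations $e_ie_j+e_je_i=-2\delta_{ij}$. Unit vectors generate the group $Pin(m)$, and their products of even length form $Spin(m)$. We write $\hat x=x/|x|$, and $\omega_m$ for the area of $\Sm$.

Fix an irreducible unitary representation $(\rho,V)$ of $Pin(m)$. Its restriction to $Spin(m)$ contains an irreducible representation $V_\lambda$ with highest weight $\lambda_1\geq\dots\geq\lambda_n\geq0$. We have $V=V_\lambda$, unless $m$ is even and $\lambda_n>0$. In that case $V=V_\lambda\oplus V_{\lambda'}$, where $\lambda'$ has last entry $-\lambda_n$. Every irreducible representation of $Spin(m)$ occurs in some $V$. The basic examples, with $\zeta\in\Sm$, are
\begin{align*}
&\Hk: &&\rho(\zeta)h(u)=h(\zeta u\zeta), &&\lambda=(k,0,\dots,0),\\
&\Mk: &&\rho(\zeta)h(u)=\zeta h(\zeta u\zeta), &&\lambda=(k+\tfrac12,\tfrac12,\dots,\tfrac12).
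\end{align*}
Polynomials with Clifford coefficients give direct sums of such representations, and our formulas apply to each summand.

Let $p\in\{0,1\}$ be the parity of $2\lambda_1$. Then $\rho(\zeta)^2=\rho(-1)=(-1)^p$ and $\rho(\zeta)^*=\rho(-\zeta)$. Put
\[
l_i=\lambda_i+\frac m2-i,\qquad
d=\begin{cases}2\lambda_n,&m\text{ even},\\ p,&m\text{ odd},\end{cases}
\qquad I=\Big\{\frac d2,\frac d2+1,\frac d2+2,\dots\Big\}.
\]
With $P(t)=\prod_{i=1}^n(l_i^2-t^2)$, define
\begin{equation}\label{mu}
\mu(t)=\begin{cases}\pi^{-m}P(t),&m\text{ even},\\
-\pi^{-m}\,t\tan\big(\pi(t-\lambda_1)\big)P(t),&m\text{ odd}.\end{cases}
\end{equation}
This function is holomorphic at the points of $I$. It vanishes at all of them if $m$ is odd, and exactly at $l_1,\dots,l_n$ if $m$ is even. In particular $\mu(d/2)=0$. These zeros are simple, except for a double zero at $0$ when $d=0$.

The kernels and operators that we study are
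\begin{equation}\label{KD}
K_t(x)=|x|^{2t-m}\rho(\hat x),\qquad
\D_N=\frac1{N!}\int_{\Sm}\rho(\zeta)\langle\zeta,\nabla\rangle^N\,dS(\zeta).
\end{equation}
Note that $\D_N=0$ unless $N\equiv p\pmod 2$. For $\operatorname{Re}t>0$ and $g\in C_c^\infty(\Rm,V)$ set
\[
T_tg(y)=\int_{\Rm}K_t(x-y)g(x)\,dx.
\]
Polar coordinates and Taylor's formula show that $T_t$ continues meromorphically, with at most simple poles at $t=-N/2$, and that
\begin{equation}\label{res}
\lim_{\eps\to0}\,(-2\eps)\,T_{-N/2-\eps}=\D_N .
\end{equation}
For $\xi\neq0$, let $\tau_t(\xi)$ and $\sigma_N(\xi)$ be the Fourier multipliers of $T_t$ and $\D_N$. Since $K_t(x)^*=K_t(-x)$ for real $t$, the matrices $\tau_t(\xi)$ and $\sigma_N(\xi)$ are Hermitian for such $t$. Changing the direction of $\xi$ conjugates them by an element of $\rho(Spin(m))$. The operator $\D_N$ is \emph{elliptic} if $\sigma_N(\xi)$ is invertible.

\begin{lemma}\label{poly}
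The function $|x|^{2\lambda_1}\rho(\hat x)$ is a polynomial, and $|x|^j\rho(\hat x)$ is not a polynomial for $j<2\lambda_1$.
\end{lemma}
\begin{proof}
If $e,e'$ are orthonormal, then $e\cos\theta+e'\sin\theta=e\exp(-\theta ee')$. By the description of the weights of $V$, the restriction of $\rho$ to this circle is a trigonometric polynomial of degree exactly $2\lambda_1$, with all frequencies of parity $p$. This gives the second claim. It also shows that $|x|^{2\lambda_1}\rho(\hat x)$ is a polynomial of degree $2\lambda_1$ on each plane through $0$. Hence all its derivatives of order $2\lambda_1+1$ vanish on $\Rm\setminus\{0\}$.
\end{proof}

Finally, let $L_{ij}=d\rho(\frac14[e_i,e_j])$. The matrix $L=(L_{ij})$ is a Hermitian operator on $\C^m\otimes V$ which commutes with the group action. It is the \textbf{conformal weight operator} \cite{Fegan,CGH}. We use its shift
\[
W=L+\frac m2-1 .
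\]
Recall from \cite{Fegan,CGH} that $\C^m\otimes V_\lambda$ is the sum, without multiplicities, of those $V_{\lambda\pm e_i}$ whose weights are dominant, together with $V_\lambda$ if $m$ is odd and $\lambda_n>0$. Comparing Casimir operators shows that $W$ acts by $\pm l_i$ on $V_{\lambda\pm e_i}$ and by $-\frac12$ on $V_\lambda$. When $V_{\lambda'}$ is present, it contributes the same eigenvalues with the same multiplicities.

\section{Stokes' theorem for the operators $B(t)$}
Let $A(t)=(t-W)^{-1}$, with entries $A_{ij}(t)\in\operatorname{End}V$. Throughout, $\Omega$ is a bounded Lipschitz domain with outer unit normal $\nu$, and $z=x-y$. We define
\[
B(t)=\frac1{4t}\sum_{i,j}A_{ij}(t)\partial_i\partial_j,\qquad
\partial_\nu^{\,t}=\sum_{i,j}\nu_iA_{ij}(t)\partial_j .
\]
The following identity explains the choice of $A(t)$.

\begin{lemma}\label{grad}
For $x\neq0$,
\[
\partial_jK_{t+1}=2\sum_ix_iK_t\,(t-W)_{ij}=2\sum_i(t-W)_{ji}\,x_iK_t .
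\]
\end{lemma}
\begin{proof}
For $\zeta=\hat x$ we have $|x|\partial_j\zeta=e_j-\zeta_j\zeta$ and $\zeta^{-1}=-\zeta$. Therefore
\[
|x|\,\zeta^{-1}\partial_j\zeta=-\tfrac12[\zeta,e_j],\qquad |x|\,(\partial_j\zeta)\zeta^{-1}=-\tfrac12[e_j,\zeta].
\]
It follows that $|x|\partial_j\rho(\zeta)=-2\sum_i\zeta_i\rho(\zeta)L_{ij}=-2\sum_iL_{ji}\zeta_i\rho(\zeta)$. It remains to add the derivative of the factor $|x|^{2t+2-m}$.
\end{proof}

\begin{theorem}\label{Stokes}\textbf{(Stokes' theorem for $B(t)$)}\\
Suppose that $\operatorname{Re}t>0$ and that $t$ is not an eigenvalue of $W$. For $g\in C^2(\overline\Omega,V)$ and $y\notin\partial\Omega$,
\begin{align*}
\int_\Omega K_t(z)g\,dx={}&\int_\Omega K_{t+1}(z)B(t)g\,dx\\
&+\frac1{4t}\int_{\partial\Omega}\Big(2\langle\nu,z\rangle K_t(z)g-K_{t+1}(z)\partial^{\,t}_\nu g\Big)d\sigma .
\end{align*}
\end{theorem}
\begin{proof}
Lemma \ref{grad} gives $\sum_j(\partial_jK_{t+1})A_{ji}(t)=2z_iK_t$, and Euler's identity gives $\sum_j\partial_j(z_jK_t)=2tK_t$. So the field
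\[
X_j=\sum_iK_{t+1}A_{ji}(t)\partial_ig-2z_jK_tg
\]
has divergence $4t\,(K_{t+1}B(t)g-K_tg)$. Its flux through the sphere $|z|=r$ is $O(r^{2\operatorname{Re}t})$. Apply the divergence theorem outside this sphere and let $r\to0$.
\end{proof}

In particular $T_t=T_{t+1}B(t)$. Let $b_t(\xi)$ be the multiplier of $B(t)$, which is Hermitian for real $t$. Taking adjoints and continuing in $t$, we get
\begin{equation}\label{BS}
\tau_t=\tau_{t+1}b_t=b_t\tau_{t+1}.
\end{equation}

\section{Connection between $B(t)$ and $B(-t-1)$}
The operators $\D_N$ arise from $T_t$ at negative values of $t$, while Theorem \ref{Stokes} concerns positive values. The next result links the two.

\begin{proposition}\label{sym}
We have $\mu(t)B(t)=\mu(t+1)B(-t-1)$.
\end{proposition}
We first compute $\alpha(t)=\sum_jA_{jj}(t)$. By Schur's lemma this is the scalar $\operatorname{tr}A(t)/\dim V$. The formula is a version of the Perelomov-Popov identity; compare \cite{CGH}.

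\begin{lemma}\label{trace}
We have $2t+(2t+1)\alpha(t)=2t\,\mu(t+1)/\mu(t)$.
\end{lemma}
\begin{proof}
The right side is $2tP(t+1)/P(t)$ for even $m$, and $2(t+1)P(t+1)/P(t)$ for odd $m$. Both sides are rational and equal $2t+2m+O(1/t)$ at infinity. Their poles are simple and lie among the points $w=\pm l_i$ with $w\neq-\frac12$.

By Weyl's formula, $\dim V_\lambda$ is proportional to $\prod_{i<j}(l_i^2-l_j^2)$, with an extra factor $\prod_il_i$ if $m$ is odd. Hence the multiplicity of $w=\pm l_i\neq-\frac12$ as an eigenvalue of $W$, divided by $\dim V$, is
\[
q\prod_{j\neq i}\frac{l_j^2-(w+1)^2}{l_j^2-w^2},\qquad
q=\begin{cases}(w+1)/w,&m\text{ odd},\\ 1,&m\text{ even},\ w\neq0,\\ 2,&m\text{ even},\ w=0.\end{cases}
\]
This expression vanishes when $\lambda\pm e_i$ is not dominant, as it should. The residue of each side at $w$ is $2w+1$ times this expression, so the two sides agree.
\end{proof}

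\begin{proof}[Proof of Proposition \ref{sym}]
Since $A=A(t)$ commutes with the group action,
\[
[L_{ij},A_{ab}]=\delta_{ai}A_{jb}-\delta_{aj}A_{ib}+\delta_{bi}A_{aj}-\delta_{bj}A_{ai}.
\]
Put $b=j$, sum over $j$, and use $L_{ij}=-L_{ji}$. This gives
\[
\sum_jL_{ij}A_{aj}=-(AL)_{ai}+\alpha\delta_{ai}-A_{ia}-(m-1)A_{ai}.
\]
Write $(A^T)_{ij}=A_{ji}$ and $t'=-t-1$. Since $AL=(t+1-\frac m2)A-1$, the last equation says that $(t'-W)A^T=A-(1+\alpha)$. By the resolvent identity,
\[
A(t)^T=\frac{A(t')-A(t)}{2t+1}-(1+\alpha(t))A(t').
\]
Contraction with $\partial_i\partial_j$ does not distinguish $A$ from $A^T$. Therefore
\[
(2t+2)\sum_{i,j} A_{ij}(t)\partial_i\partial_j=-\big(2t+(2t+1)\alpha(t)\big)\sum_{i,j} A_{ij}(t')\partial_i\partial_j,
\]
and Lemma \ref{trace} finishes the proof.
\end{proof}

The residue of $\operatorname{tr}A$ at an eigenvalue is its multiplicity. So Lemma \ref{trace} also gives the following fact.
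\begin{equation}\label{eig}
\text{If $t\in I$ is an eigenvalue of $W$, then $\mu(t)=0$ and $\mu(t+1)\neq0$.}
\end{equation}

\section{Connection between the kernels $K_t$ and the operators $\D_N$}
\begin{proposition}\label{inversion}
For $\xi\neq0$ we have $\mu(t)\,\tau_t(\xi)\tau_{-t}(\xi)=1$.
\end{proposition}
\begin{proof}
Call the left side $\Phi(t)$. By (\ref{BS}) and Proposition \ref{sym},
\[
\Phi(t+1)=\mu(t+1)\tau_{t+1}b_{-t-1}\tau_{-t}=\mu(t)\tau_{t+1}b_t\tau_{-t}=\Phi(t).
\]
By Lemma \ref{poly}, $\rho(\zeta)$ is a finite sum of spherical harmonics $\rho_j(\zeta)$ of degrees $j\equiv p\pmod2$. The formula for the Fourier transform of a homogeneous function \cite[Chapter IV, \S4]{SW}, continued in $t$, gives
\[
\tau_t(\xi)=|\xi|^{-2t}\sum_j\gamma_j(t)\rho_j(\hat\xi),\qquad
\gamma_j(t)=i^j\pi^{m/2}4^t\frac{\Gamma(\frac j2+t)}{\Gamma(\frac{j+m}2-t)}.
\]
Each ratio $\gamma_j/\gamma_p$ is rational and tends to $1$ at infinity. Thus $\tau_t=|\xi|^{-2t}\gamma_p(t)R(t)$, where $R$ is rational and $R(\infty)=\rho(\hat\xi)$. By (\ref{mu}) and the reflection formula for $\Gamma$, the function $\mu(t)\gamma_p(t)\gamma_p(-t)$ is rational. By Stirling's formula it tends to $(-1)^p$ along the imaginary axis. Hence $\Phi$ is rational and periodic, and so it is constant. Its value is $(-1)^p\rho(\hat\xi)^2=1$.
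\end{proof}

Together with (\ref{res}), this gives, for $s\in I$,
\begin{equation}\label{cases}
\begin{aligned}
\tau_s\sigma_{2s}&=-2/\mu'(s)&&\text{if } s>0,\ \mu(s)=0,\\
\sigma_{2s}\tau_s=\tau_s\sigma_{2s}&=0&&\text{if }\mu(s)\neq0,\\
\D_0^2&=-8/\mu''(0)&&\text{if }s=0.
\end{aligned}
\end{equation}
By Schur's lemma $\D_0$ is a real scalar. To describe the operator of lowest order, define the symmetric $d$-linear form
\[
\Theta(\xi_1,\dots,\xi_d)=\frac1{d!}\int_{\Sm}\rho(\zeta)\langle\zeta,\xi_1\rangle\cdots\langle\zeta,\xi_d\rangle\,dS(\zeta).
\]
We write $\xi^r$ for an argument repeated $r$ times, so that $\D_d=\Theta(\nabla^d)$.

\begin{proposition}\label{lowest}
We have $\D_N\neq0$ if and only if $N/2\in I$. The operator $\D_d$ is elliptic and $\Theta$ is trace free. If $d\geq1$, then
\begin{equation}\label{WTheta}
\sum_jW_{ij}\Theta(e_j,\dots)=-\frac d2\,\Theta(e_i,\dots).
\end{equation}
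\end{proposition}
\begin{proof}
Ellipticity of $\D_d$ follows from (\ref{cases}), because $\mu(d/2)=0$. Let $d_0\leq d$ be the least $N$ with $\D_N\neq0$. Then $\int_{\Sm}h\rho\,dS=0$ for all polynomials $h$ of degree less than $d_0$.

Suppose $d_0\geq1$. Let $t=-d_0/2$, and let $h$ be a homogeneous polynomial of degree $d_0-1$. The function $hK_{t+1}$ is homogeneous of degree $1-m$. By the divergence theorem on an annulus, its first derivatives have integral zero over $\Sm$. The term containing $\partial_ih$ integrates to zero, so Lemma \ref{grad} yields
\begin{equation}\label{moment}
\sum_j(t-W)_{ij}\int_{\Sm}\zeta_jh(\zeta)\rho(\zeta)\,dS=0 .
\end{equation}
These integrals are not all zero. Hence $-d_0/2$ is an eigenvalue of $W$.

If $m$ is odd, then $d_0=d$ by parity. If $m$ is even and $d_0\geq1$, then $d_0/2$ is one of the $l_i$, so $d_0\geq2l_n=d$. If $m$ is even and $d_0=0$, then $\tau_t\tau_{-t}$ has a double pole at $0$, so $\mu(0)=0$ and $d=0$. Thus $d_0=d$ in every case. It follows that $\Theta$ is trace free, and (\ref{moment}) becomes (\ref{WTheta}).

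Finally, on $\Sm$ a homogeneous polynomial of degree $d$ is also the restriction of one of degree $d+2j$. So $\D_{d+2j}=0$ would imply $\D_d=0$.
\end{proof}

\begin{proposition}\label{factor}
Let $r\leq t$ belong to $I$, and suppose that $\D_{2r}$ is elliptic. Then the coefficients of
\[
F_{t,r}(\eps)=B(-t-\eps)B(-t+1-\eps)\cdots B(-r-1-\eps)
\]
are holomorphic at $\eps=0$, and $F_{t,r}(0)\D_{2r}=\D_{2t}$. Here $F_{r,r}=1$.
\end{proposition}
\begin{proof}
By (\ref{BS}), the multiplier of $F_{t,r}(\eps)$ is $(-2\eps\tau_{-t-\eps})(-2\eps\tau_{-r-\eps})^{-1}$. By (\ref{res}) it tends to $\sigma_{2t}\sigma_{2r}^{-1}$ for each $\xi\neq0$. It is a polynomial in $\xi$ whose coefficients are rational in $\eps$, so these coefficients have no pole at $0$.
\end{proof}

Individual factors of this product may have poles at $\eps=0$, which is why we keep the parameter. For $t\in I$ we put
\[
\D_{2t}(\eps)=F_{t,d/2}(\eps)\D_d,\qquad
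\dot\D_{2t}=\frac{d}{d\eps}\D_{2t}(\eps)\Big|_{\eps=0}.
\]
These are homogeneous operators of order $2t$, and $\D_{2t}(0)=\D_{2t}$. Proposition \ref{sym} gives
\begin{equation}\label{step}
\mu(t+\eps)B(t+\eps)\D_{2t}(\eps)=\mu(t+1+\eps)\D_{2t+2}(\eps).
\end{equation}

\section{Conformal invariance of $\D_N$}
The operator $\D_N$ commutes with translations, is homogeneous, and is equivariant under $Spin(m)$. It remains to consider the inversion $\iota(x)=x/|x|^2$.

\begin{proposition}\label{Kelvin}
For $N=2s$ and smooth $g$, we have, away from the origin,
\[
\D_N\big(K_s\cdot(g\circ\iota)\big)=(-1)^pK_{-s}\cdot(\D_Ng)\circ\iota .
\]
\end{proposition}
\begin{proof}
We may take $g\in C_c^\infty(\Rm\setminus\{0\},V)$. In the Clifford algebra,
\begin{equation}\label{invdiff}
\iota(x)-\iota(y)=y^{-1}(x-y)x^{-1}.
\end{equation}
The Jacobian of $\iota$ is $|x|^{-2m}$ and $\rho(\hat x)^{-1}=(-1)^p\rho(\hat x)$. A change of variables therefore gives $T_t(K_{-t}\cdot(g\circ\iota))=(-1)^pK_t\cdot(T_tg)\circ\iota$. Now take residues at $t=-s$.
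\end{proof}

Conformally invariant operators of a given order on $\Hk$ or $\Mk$ are unique up to a factor; see \cite{Slovak} and \cite[Section 4]{DWR}. So on these spaces the $\D_N$ are the operators of \cite{BSSV,DER,DWR}, up to normalization. Our proofs do not use this uniqueness.

\section{Integral formulas for the operators $\D_N$}
Fix $N=2s\geq1$ with $s\in I$. The formula has two kinds of boundary terms. The first is of Cauchy type. It is zero if $d=0$, and otherwise
\[
\mathcal Cf(y)=\frac{\mu'(d/2)}2\sum_{r=0}^{d-1}c_r\int_{\partial\Omega}K_{d/2-r}(z)\,\Theta(z^r,\nu,\nabla^{d-1-r})f\,d\sigma,
\]
where $c_r=(-2)^r(d-1)!/(d-1-r)!$ and $\nabla$ acts only on $f$. The second is of Green type. For $t\in I$, let $\mathcal B_tf(y)$ be the constant term in the Laurent expansion at $\eps=0$ of
\begin{equation}\label{Beps}
\frac{\mu(t+\eps)}{8\eps(t+\eps)}\int_{\partial\Omega}\Big(K_{t+1+\eps}(z)\,\partial_\nu^{\,t+\eps}-2\langle\nu,z\rangle K_{t+\eps}(z)\Big)\D_{2t}(\eps)f\,d\sigma .
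\end{equation}
By (\ref{eig}), this expression has at most a simple pole. Since $K_{t+\eps}=|z|^{2\eps}K_t$, the only kernels in $\mathcal B_t$ are $K_{t+1}$, $\langle\nu,z\rangle K_t$ and their products with $\log|z|$. If $\mu(t)=\mu(t+1)=0$, which always holds for odd $m$, there is no pole and
\begin{equation}\label{Bsimple}
\mathcal B_tf(y)=\frac{\mu'(t)}{8t}\int_{\partial\Omega}\Big(K_{t+1}(z)\,\partial_\nu^{\,t}-2\langle\nu,z\rangle K_t(z)\Big)\D_{2t}f\,d\sigma .
\end{equation}
For $t=0$ the constant in front is $\mu''(0)/16$. Lastly, set
\begin{align*}
E_N(z)&=-\Big(\tfrac12\mu'(s)+\mu(s)\log|z|\Big)K_s(z),\\
\mathcal Rf(y)&=-\tfrac12\mu(s)\int_\Omega K_s(z)\,\dot\D_Nf\,dx .
\end{align*}

\begin{theorem}\label{BP}\textbf{(Borel-Pompeiu type formula)}\\
Let $\Omega$ be a bounded Lipschitz domain with indicator function $\chi_\Omega$, and let $f\in W^{N,1}(\Omega,V)$. For almost every $y\in\Rm$,
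\begin{equation}\label{main}
\chi_\Omega(y)f(y)=\mathcal Cf(y)+\sum_{t\in I,\ t<s}\mathcal B_tf(y)+\int_\Omega E_N(x-y)\D_Nf(x)\,dx+\mathcal Rf(y).
\end{equation}
If $f\in C^N(\overline\Omega,V)$, this holds for every $y\notin\partial\Omega$.
\end{theorem}
\begin{proof}
Let $f\in C^N(\overline\Omega,V)$ and $y\notin\partial\Omega$. For $t\in I$ with $t\leq s$ and small $\eps>0$, put
\[
U_t(\eps)=-\frac{\mu(t+\eps)}{2\eps}\int_\Omega K_{t+\eps}(z)\D_{2t}(\eps)f\,dx .
\]
We first claim that
\begin{equation}\label{base}
\lim_{\eps\downarrow0}U_{d/2}(\eps)=\chi_\Omega(y)f(y)-\mathcal Cf(y).
\end{equation}
If $d=0$, polar coordinates show that $2\eps\int_\Omega K_\eps(z)f\,dx$ tends to $\D_0\chi_\Omega(y)f(y)$. By (\ref{cases}), $-\mu(\eps)/(4\eps^2)$ tends to $\D_0^{-2}$, and the claim follows.

Suppose $d\geq1$, and define
\[
J_r=K_{d/2-r}(z)\Theta(z^r,\nabla^{d-r})f,\qquad
X^r_j=K_{d/2-r}(z)\Theta(z^r,e_j,\nabla^{d-1-r})f .
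\]
Lemma \ref{grad} and (\ref{WTheta}) give
\[
\sum_j(\partial_jK_{t+1})\Theta(e_j,\dots)=(2t+d)K_t\Theta(z,\dots).
\]
Differentiating $z^r$ in $X^r$ produces only traces of $\Theta$, which vanish. Hence
\[
\operatorname{div}X^r=J_r+2(d-1-r)J_{r+1},\qquad\text{and so}\qquad
\operatorname{div}\sum_{r=0}^{d-1}c_rX^r=J_0 .
\]
Since $X^r=O(|z|^{d-r-m})$, only $X^{d-1}$ has a nonzero limiting flux through small spheres about $y$. Therefore
\[
\int_\Omega K_{d/2}(z)\D_df\,dx=\sum_{r=0}^{d-1}c_r\int_{\partial\Omega}\sum_j\nu_jX_j^r\,d\sigma-\kappa\,\chi_\Omega(y)f(y),
\]
where $\kappa=c_{d-1}\int_{\Sm}\rho(\zeta)\Theta(\zeta^d)\,dS$. For functions of compact support this reads $T_{d/2}\D_d=-\kappa$. So $\kappa=2/\mu'(d/2)$ by (\ref{cases}). Multiplying by $-\mu'(d/2)/2$ proves (\ref{base}).

Next, for $t<s$, apply Theorem \ref{Stokes} with parameter $t+\eps$ to the function $g=-\frac{\mu(t+\eps)}{2\eps}\D_{2t}(\eps)f$. By (\ref{step}), it states that $U_t(\eps)-U_{t+1}(\eps)$ equals (\ref{Beps}). Hence $U_{d/2}(\eps)$ is the sum of $U_s(\eps)$ and the expressions (\ref{Beps}) with $t<s$. Each of these terms is meromorphic near $\eps=0$. By (\ref{base}) their sum has no pole, and its limit is the sum of their constant terms. The constant term of $U_s$ is
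\[
-\frac12\frac{d}{d\eps}\Big(\mu(s+\eps)\int_\Omega|z|^{2\eps}K_s(z)\D_N(\eps)f\,dx\Big)\Big|_{\eps=0}
=\int_\Omega E_N(z)\D_Nf\,dx+\mathcal Rf(y).
\]
This proves (\ref{main}) for $f\in C^N(\overline\Omega,V)$.

For $f\in W^{N,1}(\Omega,V)$, approximate by functions in $C^\infty(\overline\Omega,V)$. The boundary terms involve derivatives of order less than $N$, whose traces converge in $L^1(\partial\Omega)$. The volume terms converge in $L^1_{loc}(\Rm)$ because their kernels are locally integrable.
\end{proof}

We now determine the role of $\mathcal R$. Let $G$ be a homogeneous differential operator with constant coefficients acting on $V$-valued functions, with multiplier $\sigma_G$. We call $G$ \emph{gauge invariant} if $\sigma_G(\xi)$ vanishes on $\ker\sigma_N(\xi)$ for all $\xi\neq0$.

\begin{theorem}\label{range}\textbf{(The exact range)}
\begin{enumerate}
\item If $m$ is odd, or $m$ is even and $s\in\{l_1,\dots,l_n\}$, then $\mathcal R=0$.
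\item If $m$ is even and $s>l_1$, then $\mathcal Rf$ is a polynomial in $y$, given by an integral over $\partial\Omega$ of derivatives of $f$ of order less than $N$.
\item In all other cases, $\D_Nf=0$ has nonzero solutions in $C_c^\infty(\Omega,V)$. So $f$ is not determined by $\D_Nf$ and boundary data. If $G$ is gauge invariant, then $G\mathcal Rf$ is a boundary integral as in (2), and (\ref{main}) recovers $Gf$ from these data. If $G$ is not gauge invariant, these data do not determine $Gf$.
\end{enumerate}
The operator $\D_N$ is elliptic exactly in cases (1) and (2), and then $\D_NE_N(-x)$ is the Dirac mass at $0$.
\end{theorem}
\begin{proof}
In case (1) we have $\mu(s)=0$. In case (2), $2s-m-2\lambda_1$ is a nonnegative even integer. By Lemma \ref{poly}, $K_s$ is a polynomial of degree $N-m$. For any polynomial $h$ of degree less than $N$, integration by parts gives
\begin{equation}\label{parts}
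\int_\Omega h\,\partial_{j_1}\cdots\partial_{j_N}f\,dx=\sum_{r=1}^N(-1)^{r-1}\int_{\partial\Omega}\nu_{j_r}(\partial_{j_1}\cdots\partial_{j_{r-1}}h)\,\partial_{j_{r+1}}\cdots\partial_{j_N}f\,d\sigma .
\end{equation}
Applying this to each term of $\dot\D_N$ proves (2).

Let $\theta_1,\theta_2,\dots$ be the nonzero eigenvalues of $\sigma_N(\xi)$ for $|\xi|=1$. They do not depend on $\xi$. The polynomial
\[
Q(\xi)=\prod_j\big(\theta_j^2|\xi|^{2N}-\sigma_N(\xi)^2\big)
\]
has range $\ker\sigma_N(\xi)$ for every $\xi\neq0$. So $f=Q(-i\nabla)\phi$ solves $\D_Nf=0$ for every $\phi\in C_c^\infty(\Omega,V)$. If $G$ is not gauge invariant, then $\sigma_GQ\neq0$, and $\phi$ can be chosen with $Gf\neq0$. In particular, taking $G=1$, a nonelliptic $\D_N$ has nonzero null solutions with compact support.

In cases (1) and (2), formula (\ref{main}) gives $f(y)=\int E_N(x-y)\D_Nf\,dx$ for all test functions $f$. Hence $\D_N$ is elliptic, and $E_N(-x)$ is a left fundamental solution. Taking adjoints shows that it is also a right one.

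In case (3) we have $\mu(s)\neq0$ and $s<l_1$. By Lemma \ref{poly}, $K_s$ is not a polynomial, so $\tau_s(\xi)\neq0$. By (\ref{cases}), $\sigma_N\tau_s=0$. Thus $\D_N$ is not elliptic. If $G$ is gauge invariant, then $\sigma_G\tau_s=0$ on $\Rm\setminus\{0\}$. The kernel of $GT_s$ therefore has Fourier transform supported at the origin. It is a polynomial, and by homogeneity it is zero or has degree at most $N-m$. Now (\ref{parts}) applies again.
\end{proof}

For $k\geq1$, case (3) occurs on $\Hk$ exactly when $m$ is even and $m-2\leq N\leq m+2k-4$. It occurs on $\Mk$ exactly when $m$ is even and $m-1\leq N\leq m+2k-3$. In cases (1) and (2), putting $\D_Nf=0$ in (\ref{main}) gives a Green type integral formula for null solutions.

Let us return to the operator of \cite{DR}. On $\Hk$-valued functions $f(x,u)$, with $k\geq1$, set $\Pi_j=u_j-|u|^2\partial_{u_j}/(m+2k-4)$. The higher spin Laplace operator is
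\[
\mathcal L=\Delta_x-\frac{4\langle\Pi,\nabla_x\rangle\langle\nabla_u,\nabla_x\rangle}{m+2k-2}.
\]
We pair it with the following boundary operator, in which $\nabla_x$ does not act on $\nu$:
\begin{align*}
\mathcal N={}&\langle\nu,\nabla_x\rangle-\frac{4\langle\Pi,\nu\rangle\langle\nabla_u,\nabla_x\rangle}{m+2k-2}\\
&-\frac{2\big(\langle u,\nabla_x\rangle\langle\nu,\nabla_u\rangle-\langle u,\nu\rangle\langle\nabla_u,\nabla_x\rangle\big)}{m+2k-4}.
\end{align*}

\begin{corollary}
Let $m\neq4$, $f\in C^2(\overline\Omega,\Hk)$, $y\in\Omega$ and $v_z=zvz/|z|^2$. Then
\begin{align*}
f(y,v)={}&\frac{m+2k-2}{(m-2)\omega_m}\int_{\partial\Omega}\frac{\langle\nu,z\rangle}{|z|^m}f(x,v_z)\,d\sigma\\
&+\frac{m+2k-4}{(m-2)(m-4)\omega_m}\Big(\int_{\partial\Omega}\frac{(\mathcal Nf)(x,v_z)}{|z|^{m-2}}\,d\sigma-\int_\Omega\frac{(\mathcal Lf)(x,v_z)}{|z|^{m-2}}\,dx\Big).
\end{align*}
\end{corollary}
\begin{proof}
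Here $d=0$ and $\mu(0)=\mu(1)=0$. By (\ref{main}), (\ref{Bsimple}), (\ref{step}) and (\ref{cases}),
\[
\D_0f(y)=\int_{\partial\Omega}\Big(\langle\nu,z\rangle K_0f-\tfrac12K_1\partial_\nu^{\,0}f\Big)d\sigma+\tfrac12\int_\Omega K_1\sum_{i,j}A_{ij}(0)\partial_i\partial_jf\,dx .
\]
By \cite[Lemma 6]{DLRV}, $\D_0=\omega_m(m-2)/(m+2k-2)$. The matrix $L$ has entries $L_{ij}=u_j\partial_{u_i}-u_i\partial_{u_j}$ and eigenvalues $k$, $-1$ and $2-m-k$. The last one belongs to the summand $\mathcal H_{k-1}$ of $\C^m\otimes\Hk$. The matrix $Y_{ij}=\Pi_i\partial_{u_j}$ is equivariant and factors through $\mathcal H_{k-1}$. So it vanishes on the other two summands. On this summand it is the scalar
\[
\sum_j\partial_{u_j}\Pi_j\big|_{\mathcal H_{k-1}}=\frac{(m+k-3)(m+2k-2)}{m+2k-4}.
\]
Checking on each summand, we find
\[
-A(0)=W^{-1}=\frac{2(m+2k-4)}{(m+2k-2)(m-4)}\Big(1-\frac{2L}{m+2k-4}-\frac{4Y}{m+2k-2}\Big).
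\]
Contracting the bracket with $\partial_i\partial_j$ gives $\mathcal L$, and contracting it with $\nu_i\partial_j$ gives $\mathcal N$.
\end{proof}

\section{A Green type integral formula on the ball}
Formula (\ref{main}) uses derivatives up to order $N-1$ on the boundary. On the unit ball $\Bm$, half of them suffice. We assume $d=0$. This covers all $\Hk$, and more generally all integral weights, with $\lambda_n=0$ if $m$ is even. For $g\in C^{s-1}(\overline\Bm,V)$ and $y\in\Bm$, define
\[
\mathcal Pg(y)=\frac{(-1)^{s-1}(1-|y|^2)^s}{(s-1)!\,\D_0}\Big(\frac1{2r}\frac{\partial}{\partial r}\Big)^{s-1}\Big[r^{m-2}\int_{\Sm}K_0(r\zeta-y)g(r\zeta)\,dS(\zeta)\Big]_{r=1}.
\]
For the trivial representation this is Edenhofer's polyharmonic Poisson integral \cite{Ed}. For $s=1$ and $V=\Hk$ it is the Poisson integral of \cite{DNR}.

\begin{theorem}\label{ball}\textbf{(Green type integral formula)}\\
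Suppose that $d=0$, $N=2s\geq2$ and $\D_N$ is elliptic. For each $g\in C^{s-1}(\overline\Bm,V)$ there is exactly one $f\in C^{s-1}(\overline\Bm,V)\cap C^\infty(\Bm,V)$ with
\[
\D_Nf=0\ \text{ in }\Bm,\qquad \partial^\beta f=\partial^\beta g\ \text{ on }\Sm\quad(|\beta|<s).
\]
It is given by $f=\mathcal Pg$, and $\|f\|_{C^{s-1}}\leq C\|g\|_{C^{s-1}}$. If $\D_N$ is not elliptic, uniqueness fails.
\end{theorem}
\begin{proof}
The last statement is contained in Theorem \ref{range}. Let $\Lambda_y[h]$ denote $\mathcal Ph(y)$ for the trivial representation, applied componentwise. It depends only on the derivatives of $h$ of order less than $s$ on $\Sm$. With $a=\D_0/\omega_m$ we have
\[
a\,\mathcal Pg(y)=\Lambda_y\big[\rho(\widehat{x-y})g(x)\big].
\]
Let $f\in C^{s-1}(\overline\Bm,V)$ be a null solution in $\Bm$. We first prove that $f=\mathcal Pf$, which gives uniqueness.

\emph{The center.} By ellipticity $f$ is real analytic in $\Bm$. Hence
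\[
M(r)=\int_{\Sm}\rho(\zeta)f(r\zeta)\,dS(\zeta)
\]
is analytic on $(-1,1)$. By (\ref{KD}), its Taylor coefficients at $0$ are $\D_jf(0)$. They vanish for odd $j$ by parity, and for even $j\geq N$ by Proposition \ref{factor}. So $M$ is a polynomial in $r^2$ of degree less than $s$. Therefore $M(r)/r^2$ is $\D_0f(0)/r^2$ plus a polynomial in $r^2$ of degree less than $s-1$. This gives $\mathcal Pf(0)=f(0)$.

\emph{The scalar integral.} Let $h=\sum_{j<s}|x|^{2j}h_j$ with harmonic polynomials $h_j$. The classical Poisson formula gives, for $r>|y|$,
\[
\frac{r^{m-2}}{\omega_m}\int_{\Sm}\frac{h(r\zeta)}{|r\zeta-y|^m}\,dS(\zeta)=\frac{\sum_{j<s}r^{2j}h_j(y)}{r^2-|y|^2}.
\]
The right side is $h(y)/(r^2-|y|^2)$ plus a polynomial in $r^2$ of degree less than $s-1$. Hence $\Lambda_y[h]=h(y)$.

For $y\neq0$ put $y^*=\iota(y)$ and
\[
\varphi(x)=y^*+(|y^*|^2-1)\,\iota(x-y^*),\qquad w(x)=|x-y^*|^{2s-m}.
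\]
Then $\varphi$ maps $\overline\Bm$ onto itself and $\varphi(0)=y$. We claim that
\begin{equation}\label{cov}
\Lambda_0[w\cdot(h\circ\varphi)]=w(0)\Lambda_y[h]
\end{equation}
for every $h$ of class $C^{s-1}$ near the boundary of $\overline\Bm$. By density we may take $h$ to be a polynomial. Write $h=\sum_j(1-|x|^2)^jh_j$ with harmonic $h_j$. The terms with $j\geq s$ contribute to neither side, so we drop them. Then $\Delta^sh=0$, and $w\cdot(h\circ\varphi)$ is annihilated by $\Delta^s$ by the scalar case of Proposition \ref{Kelvin}. The scalar case of the first step shows that the left side of (\ref{cov}) is $w(0)h(y)$, as required.

\emph{Other points.} By Proposition \ref{Kelvin}, $\tilde f(x)=K_s(x-y^*)f(\varphi(x))$ is a null solution. Since $d=0$, we have $\rho(-\zeta)=\rho(\zeta)=\rho(\zeta)^{-1}$. So (\ref{invdiff}) gives
\[
\rho\big(\widehat{\varphi(x)-y}\big)=\rho(\hat y)\rho(\hat x)\rho\big(\widehat{x-y^*}\big).
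\]
With $h(x)=\rho(\widehat{x-y})f(x)$, this means that $\rho(\hat x)\tilde f(x)=\rho(\hat y)w(x)h(\varphi(x))$. Applying the first step to $\tilde f$, and then (\ref{cov}), we get
\[
a\,w(0)\rho(\hat y)f(y)=a\tilde f(0)=\Lambda_0[\rho(\hat x)\tilde f]=w(0)\rho(\hat y)\Lambda_y[h].
\]
Thus $f(y)=\mathcal Pf(y)$.

\emph{Existence.} The map $h\mapsto\D_N((1-|x|^2)^sh)$ preserves the space of $V$-valued polynomials of degree at most any given number. It is injective by uniqueness, and hence bijective. So for polynomial $g$ the problem has a polynomial solution $g+(1-|x|^2)^sh$, which must equal $\mathcal Pg$. Polynomials are dense in $C^{s-1}(\overline\Bm,V)$. It therefore suffices to prove the estimate, since the limits of these solutions solve the problem for general $g$.

We can write
\[
\mathcal Pg(y)=\sum_{j<s}\int_{\Sm}k_j(\zeta,y)\,\partial_r^jg(r\zeta)\big|_{r=1}\,dS(\zeta),
\]
where $k_j$ is $(1-|y|^2)^s$ times a combination of derivatives of $K_0$ at $\zeta-y$ of order at most $s-1-j$. Since $1-|y|\leq|\zeta-y|\leq2$, we have
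\[
|\partial_y^\beta k_j(\zeta,y)|\leq C(1-|y|)\,|\zeta-y|^{j+1-s-m},\qquad|\beta|<s .
\]
Fix $y_0\in\Bm$, and let $g_0$ be the Taylor polynomial of $g$ at $y_0$ of degree $s-1$. Then $\mathcal Pg_0=g_0$. The derivatives of $g-g_0$ of order $j<s$ at $\zeta$ are at most $C\|g\|_{C^{s-1}}|\zeta-y_0|^{s-1-j}$. Hence, for $|\beta|<s$,
\[
|\partial^\beta\mathcal Pg(y_0)-\partial^\beta g(y_0)|\leq C\|g\|_{C^{s-1}}\int_{\Sm}\frac{1-|y_0|}{|\zeta-y_0|^m}\,dS(\zeta)\leq C\omega_m\|g\|_{C^{s-1}} .
\]
This is the required estimate.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDS} F. Brackx, R. Delanghe, F. Sommen, \emph{Clifford Analysis}, Pitman, 1982.
\bibitem{Br1} T. Branson, \emph{Stein-Weiss operators and ellipticity}, J. Funct. Anal. 151 (1997).
\bibitem{Br2} T. Branson, \emph{Second order conformal covariants}, Proc. Amer. Math. Soc. 126 (1998).
\bibitem{BSSV} J. Bure\v s, F. Sommen, V. Sou\v cek, P. Van Lancker, \emph{Rarita-Schwinger type operators in Clifford analysis}, J. Funct. Anal. 185 (2001).
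\bibitem{CGH} D. Calderbank, P. Gauduchon, M. Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. 173 (2000).
\bibitem{DER} H. De Bie, D. Eelbode, M. Roels, \emph{The higher spin Laplace operator}, arXiv:1501.03974.
\bibitem{Ding} C. Ding, \emph{Integral formulas for higher order conformally invariant fermionic operators}, arXiv:1711.05782.
\bibitem{DNR} C. Ding, P.-T. Nguyen, J. Ryan, \emph{Boundary value problems in Euclidean space for bosonic Laplacians}, arXiv:2002.00870.
\bibitem{DR} C. Ding, J. Ryan, \emph{Some properties of the higher spin Laplace operator}, arXiv:1612.07384.
\bibitem{DR2} C. Ding, J. Ryan, \emph{Green's formulas and Poisson's equation for bosonic Laplacians}, arXiv:2005.14529.
\bibitem{DR3} C. Ding, J. Ryan, \emph{Bosonic Laplacians in higher spin Clifford analysis}, arXiv:2402.02011.
\bibitem{DWR} C. Ding, R. Walter, J. Ryan, \emph{Construction of arbitrary order conformally invariant operators in higher spin spaces}, arXiv:1603.07441.
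\bibitem{DLRV} C. Dunkl, J. Li, J. Ryan, P. Van Lancker, \emph{Some Rarita-Schwinger type operators}, arXiv:1102.1205.
\bibitem{Ed} J. Edenhofer, \emph{Eine Integraldarstellung der L\"osung der Dirichletschen Aufgabe bei der Polypotentialgleichung im Falle einer Hyperkugel}, Math. Nachr. 69 (1975).
\bibitem{ERR} D. Eelbode, T. Raeymaekers, M. Roels, \emph{The higher spin Laplace operator in several vector variables}, arXiv:1706.03763.
\bibitem{Fegan} H. D. Fegan, \emph{Conformally invariant first order differential operators}, Quart. J. Math. 27 (1976).
\bibitem{FO} M. Fischmann, B. \O rsted, \emph{A family of Riesz distributions for differential forms on Euclidian space}, arXiv:1702.00930.
\bibitem{KS} A. W. Knapp, E. M. Stein, \emph{Intertwining operators for semisimple groups}, Ann. of Math. 93 (1971).
\bibitem{Ryan} J. Ryan, \emph{Cauchy-Green type formulae in Clifford analysis}, Trans. Amer. Math. Soc. 347 (1995).
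\bibitem{Slovak} J. Slov\'ak, \emph{Natural Operators on Conformal Manifolds}, Habilitation thesis, Masaryk University, 1993.
\bibitem{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.
\end{thebibliography}

\end{document}
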